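\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The exact range of $L^p$ solvability for the Stokes and Lam\'e systems
on polyhedral and subanalytic domains in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all $p>1$ for which the Dirichlet problem for the Stokes or Lam\'e
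system is uniquely solvable with $L^p$ data, on a class of domains in $\R^n$,
$n\ge3$. The class contains every polyhedron (Lipschitz or not), every bounded
subanalytic domain with interior and exterior cones, and their $C^1$ images.
The range is an interval $(p_D,\infty]$, where $p_D<2$ is determined by the
cones that arise as blow-ups of the domain. The problem is also solvable in
$C(\overline D)$ for continuous data.
\end{abstract}

\section{Introduction}

Our subject is the system
\begin{equation}\label{sys}
-\Delta u+\nabla P=0,\qquad \dv u+\tau P=0,\qquad \tau=1-2\nu\ge0,
\end{equation}
in a bounded domain $D\subset\R^n$, $n\ge3$. It is the Lam\'e system with
Poisson ratio $\nu$ if $\nu<1/2$, and the stationary Stokes system if
$\nu=1/2$.

Let $\sigma$ be the surface measure, $N$ the outer normal and $\delta(y)$ the
distance from $y$ to the boundary. For $x\in\partial D$ put
$$\Gamma(x)=\{y\in D:|y-x|<2A\delta(y)\},\qquad u^*(x)=\sup_{\Gamma(x)}|u|,$$
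where $A$ is the constant of Definition \ref{adm}, which may be increased at
will. A vector field $f$ on $\partial D$ is \emph{compatible} if $\tau>0$ or
$\int f\cdot N\,d\sigma=0$. We call the $L^p$ Dirichlet problem \emph{uniquely
solvable} if for each compatible $f\in L^p(\partial D)$ there is exactly one
$u$ that satisfies (\ref{sys}) with some $P$, has $u^*\in L^p(\partial D)$, and
tends to $f(x)$ within $\Gamma(x)$ for almost every $x$, and if
\begin{equation}\label{est}
\|u^*\|_{L^p(\partial D)}\le C\|f\|_{L^p(\partial D)}.
\end{equation}

Two kinds of nonsmooth domains have been studied extensively. On Lipschitz
domains the Rellich identities give solvability for $p$ near $2$
\cite{FKV,DKV,Ga}. The range extends to $2-\ep<p\le\infty$ when $n=3$
\cite{DK,S1}, and to $2-\ep<p<2(n-1)/(n-3)+\ep$ when $n\ge4$ \cite{S2,Ki,MW}.
For domains that are flat at small scales but need not be graphs, see
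\cite{HMT}.

On piecewise smooth domains one uses instead the spectra of operator pencils.
Maz'ya and Plamenevskii \cite{MP} proved in this way the maximum principle for
(\ref{sys}) in three dimensions; see also \cite{MR}. The closest result to ours
is that of Dindo\v s and Maz'ya \cite{DM}. For a domain that is smooth apart
from one conical point they obtained, in all dimensions, solvability for
continuous data and for $(n-1)/(n-2+\alpha)<p\le\infty$, with a certain
$\alpha>0$. They suggested an extension to polyhedral domains, but did not carry
it out. For the Laplacian, arbitrary polyhedra were treated by Verchota and
Vogel \cite{VV}.

We make no assumption on the structure of the singular set of $\partial D$,
which may even be dense. Besides standard nondegeneracy conditions we require
only that, seen from any boundary point, the domain is nearly conical at all
but boundedly many dyadic scales. We call such domains \emph{admissible}.
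They include all polyhedra, all bounded subanalytic domains with interior and
exterior cones, and the domains of \cite{DM}.

Our main result, Theorem \ref{main}, states that on an admissible domain the
$L^p$ Dirichlet problem, $1<p\le\infty$, is uniquely solvable \emph{if and only
if}
$$p>p_D=\max_{\cK}\frac{k(\cK)-1}{k(\cK)-2+\Lambda(\cK)},$$
that $p_D<2$, and that continuous data give solutions continuous in
$\overline D$. Here $\cK$ runs through the cones that are blow-ups of $D$,
$k(\cK)$ is the codimension of the edge of $\cK$, and $\Lambda(\cK)$ is the
least real part of an eigenvalue of the pencil with finite energy, truncated at
$1$. A half-space contributes the value $1$. For one conical point this
contains the theorem of \cite{DM} and gives the exact endpoint. A general
Lipschitz domain need not be admissible, and we claim nothing about it.

The positivity of $\Lambda(\cK)$ comes from the computation in \cite{DM}, which
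goes back to \cite{MP}. In place of asymptotic expansions we use Federer's
dimension reduction, with blow-ups at moving centres as in \cite{KT} and a
count of bad scales as in \cite{CN}. We also use a stopping-time Lipschitz
graph of the kind introduced in \cite{DS}, and an iteration on level sets in
the manner of \cite{CP}.

Section 2 introduces admissible domains and proves compactness of local
solutions. Section 3 deals with the pencil in cones with rough cross-section.
Section 4 contains the central estimate, an $L^q(\partial D)$ bound for the
gradient and the pressure. It is applied to Green's function in Section 5, and
the main theorem is stated and proved in Section 6.

\section{Admissible domains and their model cones}

For an open set $G$ let $\delta=\dist(\cdot,\partial G)$, and let $\sigma$ be
the $(n-1)$-dimensional Hausdorff measure on $\partial G$. We write
$B_r=B(0,r)$ and $S(x,r)=\partial G\cap\overline{B(x,r)}$. Cones have their
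vertex at $0$.

\begin{definition}\label{adm}
An open set $G$ with nonempty boundary is \emph{admissible}, with constants
$A\ge2$, $R\in(0,\infty]$ and modulus $m:(0,1)\to(0,\infty)$, if the following
hold for all $x\in\partial G$, $y\in G$ and $0<r<R$.
\begin{itemize}
\item[(A1)] $\sigma(B(x,r))\le Ar^{n-1}$.
\item[(A2)] $B(x,r)\setminus G$ contains a ball of radius $r/A$.
\item[(A3)] There is a $1$-Lipschitz path $\gamma:[0,r]\to G$ with
$\gamma(0)=y$ and $\delta(\gamma(t))\ge t/A$.
\item[(A4)] For each $\ep\in(0,1)$, the set of $s\in(0,R)$ for which
$$\kappa(x,s):=s^{-n}\int_{B(x,s)}|(w-x)\cdot N(w)|\,d\sigma(w)>\ep$$
has measure at most $m(\ep)$ with respect to $ds/s$.
\end{itemize}
\end{definition}

By (A2) and (A3), $B(x,r)$ contains balls of radius $cr$ on both sides of
$\partial G$, so $\partial G$ is the measure-theoretic boundary. Hence
\cite[Chapter 5]{EG} $G$ has locally finite perimeter, $\nabla\chi_G=-N\sigma$,
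and $\sigma(B(x,r))\ge cr^{n-1}$. By (A2), $G$ is determined by the class of
$\chi_G$ in $L^1_{loc}$. Thus $G$ is a cone exactly when
$y\cdot\nabla\chi_G=0$, and it is invariant under translations along $\xi$
exactly when $\xi\cdot\nabla\chi_G=0$. For a bounded domain, (A3) is the John
condition.

\medskip\noindent\emph{Examples.} Condition (A4) follows from the condition of
Kr\'al \cite{Kr} and Burago and Maz'ya \cite{BM},
\begin{equation}\label{kral}
\sup_{x\in\partial D}\int_{\partial D}\frac{|(w-x)\cdot N(w)|}{|w-x|^n}\,
d\sigma(w)<\infty,
\end{equation}
because this integral equals $n\int_0^\infty\kappa(x,s)\,ds/s$. By the area
formula it is also the integral, over all rays from $x$, of the number of
points of $\partial D$ on the ray. If $D$ is bounded and subanalytic, then
$\partial D$ is a finite union of manifolds of dimension less than $n$, and
its intersections with lines have boundedly many components \cite{vDM}. This
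gives (\ref{kral}), and (A1) by Crofton's formula. The same reasoning applies
if $\partial D$ lies in a finite union of convex surfaces.

Conditions (A2) and (A3) hold if each point of $D$, and each point of its
complement, is the vertex of a truncated circular cone of fixed size contained
in the same set. In particular every polyhedron, meaning a domain that is the
interior of a finite union of closed $n$-simplices, is admissible.

For a cone with smooth cross-section we have $w\cdot N(w)=0$ and
$\kappa(x,s)\le C\min(|x|/s,s/|x|)$, so the domains of \cite{DM} are
admissible. Finally, a bounded domain that is locally $C^1$ diffeomorphic to
admissible sets is admissible. Indeed, a diffeomorphism $\Psi$ transforms
$N\,d\sigma$ into $|\det\Psi'|(\Psi')^{-T}N\,d\sigma$, so the image satisfies
$\tilde\kappa(\Psi(x),s)\le C\kappa(x,Cs)+o(1)$ uniformly as $s\to0$.

\medskip
Fix a bounded admissible domain $D$. After a dilation we may assume $R=20$.
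Let $\cA$ be the family of all $G$ with $0\in\partial G$ that are admissible
with the same $A,R,m$. If $G\in\cA$ or $G=D$, then
$$G^{x,r}:=(G-x)/r\in\cA\qquad\mbox{for }x\in\partial G,\ 0<r\le1.$$
Let $d_G$ be the signed distance to $\partial G$, positive in $G$. We give
$\cA$ the metrizable topology of locally uniform convergence of $d_G$.
Constants $C,c$ may depend on $n,\nu,D$ and on fixed exponents.

\begin{lemma}\label{geo}
$\cA$ is compact. If $G_j\to G$, then $\chi_{G_j}\to\chi_G$ in $L^1_{loc}$, and
every weak limit of the surface measures $\sigma_j$ is at most $C\sigma$.
\end{lemma}

\begin{proof}
Along a subsequence $d_{G_j}\to d$. Put $G=\{d>0\}$. The balls on both sides of
$\partial G_j$ persist in the limit, so $\partial G=\{d=0\}$ and $d=d_G$.
Conditions (A2) and (A3) pass to the limit. By (A2), $\partial G$ has no points
of Lebesgue density, so $\chi_{G_j}\to\chi_G$ a.e. Lower semicontinuity of the
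total variations of $\nabla\chi$ and $(w-x)\cdot\nabla\chi$ gives (A1), and
also $\kappa_G(x,s)\le\liminf\kappa_{G_j}(x_j,s)$ when $x_j\to x$. Then (A4)
follows from Fatou's lemma. A weak limit of $\sigma_j$ is carried by
$\partial G$ and satisfies (A1), so it is at most $C\sigma$.
\end{proof}

Let $\cT$ be the set of limits of $D^{x_j,r_j}$ with $x_j\in\partial D$ and
$r_j\to0$. It is compact and invariant under $G\mapsto G^{x,r}$, and each of
its neighbourhoods contains $D^{x,r}$ for all $x\in\partial D$ and all small
$r$. The cones in $\cT$ are the \emph{model cones} of $D$.

Members of $\cT$ and cones in $\cA$ are admissible with $R=\infty$. If a set
that is admissible with $R=\infty$ has the form $\R^{n-1}\times J$, then it is
a half-space. Indeed, $J$ has no bounded component by (A3), and its complement
is unbounded by (A2).

\begin{lemma}\label{count}
Let $\cF\subset\cA$ be closed, and let $\cO$ be an open set containing the
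cones of $\cF$. There are an open set $\cO'\supset\cF$ and a number $m_0$ with
the following property. If $G\in\cA$, $x\in\partial G$, $r_0\le1$ and
$0<r_{i+1}\le r_i/2$, then $G^{x,r_i}\in\cO'\setminus\cO$ for at most $m_0$
indices $i$.
\end{lemma}

\begin{proof}
There are $\cO'$ and $\ep$ such that $H\in\cO'$ and
$\kappa_H(0,1/\ep)\le\ep^{n+1}$ imply $H\in\cO$. Otherwise a limit of
counterexamples would lie in $\cF\setminus\cO$ and satisfy
$y\cdot\nabla\chi=0$. For an index in question we therefore have
$\kappa(x,s)>2^{-n}\ep^{n+1}$ on $(r_i/\ep,2r_i/\ep)$. These intervals are
disjoint, and all but boundedly many lie in $(0,R)$. Now use (A4).
\end{proof}

A \emph{null solution} for $G$ in a ball $B$ is a pair
$U=(u,P)\in H^1(B)^n\times L^2(B)$, possibly complex, that vanishes a.e.\
outside $G$ and solves (\ref{sys}) in $B\cap G$. We put
$$e=e_U=(|\nabla u|^2+|P|^2)^{1/2},\qquad
a(x,r)=r^{-n/2}\|e\|_{L^2(B(x,r))}.$$
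No constant is subtracted from $P$, since $B\cap G$ may be disconnected.

By (A2), Poincar\'e's inequality
$\|u\|_{L^2(B(x,r))}\le Cr\|\nabla u\|_{L^2(B(x,r))}$ holds for
$x\in\partial G$. Hence, for $B'\Subset B$ and small $s$,
\begin{equation}\label{poin}
\|u\|_{L^2(B'\cap\{\delta<s\})}\le Cs\|\nabla u\|_{L^2(B\cap\{\delta<3s\})}.
\end{equation}
Cutting off near $\partial G$, we see that $\varphi u\in H^1_0(G)$ for
$\varphi\in C_c^\infty(B)$. Since $P$ is harmonic and $u$ is biharmonic in $G$,
interior estimates give, for $x\in\partial G$ and $y\in G$,
\begin{equation}\label{int}
r^{-1}|u(y)|+e(y)\le C\,(r/\delta(y))^{n/2}a(x,2r)
\qquad\mbox{if }|y-x|\le r.
\end{equation}
They also bound $|\nabla P(y)|=|\Delta u(y)|$ by
$C\delta(y)^{-n-1}\int_{B(y,\delta(y)/2)}|\nabla u|$. Integrate this along a
path $\gamma:[0,s]\to G$ from (A3). A given $w$ lies in
$B(\gamma(t),\delta(\gamma(t))/2)$ only if $t\le2A\delta(w)$. Therefore
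\begin{equation}\label{path}
|P(y)-P(\gamma(s))|\le C\int_{|w-y|\le\min(3A\delta(w),\,2s+\delta(y))}
\frac{|\nabla u(w)|}{\delta(w)^n}\,dw.
\end{equation}

\begin{lemma}\label{comp}
Let $G,G_j\in\cA$.
\begin{itemize}
\item[(a)] For each $\eta>0$ there is $t>0$, independent of $G$, such that null
solutions in $B_2$ satisfy
$\|e\|_{L^2(B_1\cap\{\delta<t\})}\le\eta\|e\|_{L^2(B_2)}$.
\item[(b)] Let $G_j\to G$, $r\le10$, and let $U_j$ be null solutions for $G_j$
in $B_r$ with $a(0,r)\le1$. A subsequence converges to a null solution for $G$,
in $H^1_{loc}(B_r)\times L^2_{loc}(B_r)$ and in $C^\infty_{loc}(B_r\cap G)$.
\item[(c)] If a null solution in $B_2$ satisfies $e\le\delta^{-n}$, then
$a(0,1)\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\|e\|_{L^2(B_2)}=1$. Take a cut-off
$\varphi\in C_c^\infty(B_{7/4})$ equal to $1$ on $B_{3/2}$. Let $\chi_s$ be a
smooth cut-off equal to $1$ for $\delta\le s$ and to $0$ for $\delta\ge2s$,
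with $|\nabla\chi_s|\le C/s$. Testing (\ref{sys}) with $\varphi\chi_s\bar u$
and using (\ref{poin}), we get
$$\int\varphi\chi_s(|\nabla u|^2+\tau|P|^2)
\le C\int e|u||\nabla(\varphi\chi_s)|
\le Cs+C\|e\|_{L^2(B_2\cap\{s<\delta<2s\})}.$$
For some $s=2^{-i}$ with $l\le i<2l$, the last norm is at most $l^{-1/2}$.
Hence $\|\nabla u\|_{L^2(B_{3/2}\cap\{\delta<s\})}\to0$ as $s\to0$, uniformly
in $G$ and $U$.

Now let $t\le s\le1/10$ and apply (\ref{path}) to $y\in G\cap B_1$ with
$\delta(y)<t$. These points form a set of measure at most $Ct$, and
$|P(\gamma(s))|\le Cs^{-n/2}$. The integral operator in (\ref{path}) is bounded
on $L^2$, because its adjoint is dominated by the Hardy--Littlewood maximal
operator. Thus
$$\|P\|_{L^2(B_1\cap\{\delta<t\})}\le Ct^{1/2}s^{-n/2}
+C\|\nabla u\|_{L^2(B_{3/2}\cap\{\delta<4s\})}.$$
Choose first $s$ and then $t$.

(b) The sequence is bounded in $H^1\times L^2$, and a weak limit is a null
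solution. Away from $\partial G$ the convergence is smooth by interior
estimates. Near $\partial G$ the norms are uniformly small on compact subsets
of $B_r$, by (a) and a covering.

(c) Let $X$ be the supremum of $r^na(x,r)$ over $x\in\partial G$ and
$B(x,2r)\subset B_2$. It is finite. For such a ball, cover
$B(x,r)\cap\{\delta<r/100\}$ by boundedly many balls $B(x_i,r/10)$ with
$x_i\in S(x,1.1r)$, and apply (a) in each. Using $e\le\delta^{-n}$ on the rest
of $B(x,r)$, we get $X\le C\eta X+C(\eta)$. Take $C\eta=1/2$.
\end{proof}

We shall also use classical regularity at a flat boundary. If $G$ agrees with
a half-space in $B_1$, a null solution in $B_1$ is smooth up to $\partial G$.
On $G\cap B_r$, $r<1$, the solution and each of its derivatives are bounded by
a multiple of $a(0,1)$.

\section{The operator pencil in a model cone}

Let $\cK\in\cA$ be a cone and $\Omega=\cK\cap{\mathbb S}^{n-1}$. The
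\emph{edge} of $\cK$ is the largest subspace $L$ with $\cK+L=\cK$, and
$k(\cK)$ is its codimension. We call $\lambda\in{\mathbb C}$ an
\emph{eigenvalue} if some nonzero pair
\begin{equation}\label{hom}
u=|y|^\lambda v(\omega),\qquad P=|y|^{\lambda-1}h(\omega),\qquad\omega=y/|y|,
\end{equation}
is a null solution in $B_1$. In that case $v\in H^1_0(\Omega)^n$,
$h\in L^2(\Omega)$ and $\re\lambda>1-n/2$. For smooth $\Omega$ these are the
eigenvalues of the pencil of \cite{DM} in that half-plane. Put
$$\Lambda(\cK)=\min\{1,\ \inf\re\lambda\}.$$
If $k(\cK)=1$, then $\cK$ is a half-space and $\Lambda(\cK)=1$.

\begin{lemma}\label{semi}
{\rm(a)} If $\beta<\Lambda(\cK)$, there are $\theta\in(0,1/2]$ and a
neighbourhood of $\cK$ in $\cA$ on which all null solutions in $B_1$ satisfy
$a(0,\theta)\le\theta^{\beta-1}a(0,1)$. In particular $\Lambda$ is lower
semicontinuous.

{\rm(b)} If $\Lambda(\cK)<1$, there is a nonzero null solution (\ref{hom}) with
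$\re\lambda=\Lambda(\cK)$, and it is invariant under translations along the
edge.
\end{lemma}

\begin{proof}
The null solutions for $\cK$ in $B_1$ form a Hilbert space with norm $a(0,1)$.
The operators $T_\theta U=(\theta^{-1}u(\theta\,\cdot),P(\theta\,\cdot))$,
$0<\theta\le1$, form a strongly continuous multiplicative semigroup on it, and
$\|T_\theta U\|=a(0,\theta)$. For $\theta<1$ they are compact by Lemma
\ref{comp}(b).

The eigenspace of a nonzero eigenvalue of $T_{1/2}$ is finite dimensional and
invariant under the semigroup. So it contains $U\ne0$ with
$T_\theta U=\theta^{\lambda-1}U$ for all $\theta$, that is, a solution
(\ref{hom}). The nonzero spectrum of $T_{1/2}$ therefore consists of the
numbers $2^{1-\lambda}$. By the spectral radius formula,
$\|T_\theta\|<\theta^{\beta-1}$ for some $\theta=2^{-l}$. By Lemma
\ref{comp}(b) the inequality in (a) holds on a neighbourhood of $\cK$.
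Applying it to solutions (\ref{hom}) in nearby cones gives semicontinuity.

The nonzero spectrum is discrete, so the infimum in (b) is attained by some
$U$. Difference quotients of $U$ along $\xi\in L$ are null solutions.
Translations along $L$ preserve $\delta$, so by interior estimates these
quotients satisfy $e\le C_U\delta^{-1-n/2}$ in $B_2$, uniformly in the step.
By Lemma \ref{comp}(c), $\partial_\xi U$ is a null solution in $B_1$. It has
the form (\ref{hom}) with exponent $\lambda-1$, so it vanishes.
\end{proof}

The first part of the next theorem is the argument of \cite[Theorem 2.1]{DM}.
We include it to show that it needs no smoothness of $\Omega$.

\begin{theorem}\label{pos}
Every cone $\cK\in\cA$ has $\Lambda(\cK)>0$. If $k(\cK)=2$, then
$\Lambda(\cK)>1/2$.
\end{theorem}

\begin{proof}
Let (\ref{hom}) be a null solution with $\lambda=t+is$ and $1-n/2<t\le0$. Put
$w=\omega\cdot v$, $\ell=2t+n-2>0$ and $c_\nu=1+2\tau=3-4\nu$. Norms and
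derivatives are taken on the sphere, with $v$ differentiated componentwise.
The system, together with $\Delta(y\cdot u)=y\cdot\nabla P-2\tau P$, gives in
$\Omega$
\begin{align}
-\Delta v-\lambda(\lambda+n-2)v+(\lambda-1)h\omega+\nabla h&=0,\label{s1}\\
\dv(v-w\omega)+(\lambda+n-1)w+\tau h&=0,\label{s2}\\
-\Delta w-(\lambda+1)(\lambda+n-1)w&=(c_\nu-\lambda)h.\label{s3}
\end{align}
Test (\ref{s1}) with $\bar v$, use (\ref{s2}), and take real parts. As
$\re[\lambda(\lambda+n-2)]\le0$,
\begin{equation}\label{s4}
\|\nabla v\|^2+\tau\|h\|^2+\ell\re\int h\bar w\le0.
\end{equation}
Testing (\ref{s3}) with $\bar w$ gives
$$|c_\nu-\lambda|^2\re\int h\bar w
=(c_\nu-t)\big(\|\nabla w\|^2-(t+1)(t+n-1)\|w\|^2\big)
+s^2(c_\nu+t+n)\|w\|^2.$$
Here $(t+1)(t+n-1)\le n-1$. Integration of (\ref{s2}) gives
$(\lambda+n-1)\int w=-\tau\int h$. So Poincar\'e's inequality on the whole
sphere yields
$$\|\nabla w\|^2-(n-1)\|w\|^2
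\ge-\frac{n-1}{|{\mathbb S}^{n-1}|}\Big|\int w\Big|^2
\ge-\frac{(n-1)\tau^2}{(t+n-1)^2}\|h\|^2.$$
Since $\ell(n-1)\le(t+n-1)^2$ and $|c_\nu-\lambda|\ge c_\nu-t>2\tau$, we obtain
$\ell\re\int h\bar w\ge-\frac\tau2\|h\|^2$. Now (\ref{s4}) forces $v=0$, and
(\ref{s3}) forces $h=0$. By Lemma \ref{semi}(b), $\Lambda(\cK)>0$.

Suppose $k(\cK)=2$ and $t=\Lambda(\cK)\in(0,1/2]$. The solution in Lemma
\ref{semi}(b) depends on two variables. It is nonzero in some plane sector and
vanishes on its sides. By (A2) the opening $\vartheta$ is less than $2\pi$. The
components of $u$ along the edge are harmonic, and they vanish because
$t<\pi/\vartheta$. Hence $\lambda$ is a root of the classical characteristic
equation of the plane problem \cite[Chapters 3 and 5]{KMR},
$$c_\nu^2\sin^2(\lambda\vartheta)=\lambda^2\sin^2\vartheta.$$
By concavity, $\sin(t\vartheta)\ge2t\sin(\vartheta/2)>t|\sin\vartheta|$. Thus
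$|\sin(\lambda\vartheta)|^2=\sin^2(t\vartheta)+\sinh^2(s\vartheta)
>|\lambda|^2\sin^2\vartheta$, which is impossible since $c_\nu\ge1$.
\end{proof}

Define $q_D$ and $p_D$ by
\begin{equation}\label{pD}
\frac1{q_D}=1-\frac1{p_D}
=\max_{\cK\ {\rm model\ cone}}\frac{1-\Lambda(\cK)}{k(\cK)-1},
\end{equation}
where the quotient is $0$ for a half-space. The model cones form a compact
set, which is nonempty by Lemma \ref{count}. Both $k$ and $\Lambda$ are lower
semicontinuous, and $\Lambda=1$ for half-spaces. So the quotient is upper
semicontinuous and the maximum exists. By Theorem \ref{pos} it is less than
$1/2$, that is,
$$1\le p_D<2.$$
For the same reasons we can fix $\alpha>0$ with $\alpha<\Lambda(\cK)$ for all
model cones.

\begin{theorem}\label{decay}
There is $r_0>0$ such that, for $x\in\partial D$ and $\rho\le r\le r_0$, null
solutions for $D$ in $B(x,r)$ satisfy $a(x,\rho)\le C(\rho/r)^{\alpha-1}a(x,r)$.
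\end{theorem}

\begin{proof}
Cover the model cones by finitely many open neighbourhoods from Lemma
\ref{semi}(a), with $\beta=\alpha$. Let $\cO$ be their union. Apply Lemma
\ref{count} with $\cF=\cT$, and choose $r_0\le1$ so that $D^{x,s}\in\cO'$ for
$s\le r_0$. Starting from $s=r$, replace $s$ repeatedly by $\theta s$, with the
appropriate $\theta$, if $D^{x,s}\in\cO$, and by $s/2$ otherwise. A step of the
first kind does not increase $s^{1-\alpha}a(x,s)$. A step of the second kind
multiplies it by at most $2^{n/2}$, and occurs at most $m_0$ times. Consecutive
radii are comparable, so the estimate follows.
\end{proof}

\section{Estimates up to the boundary}

For a null solution and $x\in\partial G$ put
$$b_r(x)=\sup_{0<\rho\le r}a(x,\rho).$$
Our goal is to bound $b_r$ in $L^q(\partial D)$ for all $q<q_D$.

We use the $L^2$ regularity theorem for Lipschitz domains (\cite{FKV,MW} for
$\tau=0$, \cite{DKV,Ga} for $\tau>0$). Let $W$ be a bounded Lipschitz domain
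with connected boundary, let $y_0\in W$, and let $U$ solve (\ref{sys}) in $W$
with $u$ Lipschitz. Then the nontangential maximal function of $e_U$ in $W$
satisfies
\begin{equation}\label{reg}
\|e_U^*\|_{L^2(\partial W)}\le C\big(\|u\|_{W^{1,2}(\partial W)}+|P(y_0)|\big).
\end{equation}
The constant depends on $n$, $\nu$, the aperture, the size and Lipschitz
character of $W$, and $\dist(y_0,\partial W)$.

\begin{lemma}\label{flat}
There is a constant $K_0$ with the following property. If $G_j\to\R^n_+$ in
$\cA$, and $U_j$ are null solutions for $G_j$ in $B_{10}$ with $a(0,10)\le1$,
then $\sigma_j\{x\in S(0,1):b_1(x)>K_0\}\to0$.
\end{lemma}

\begin{proof}
Write $y=(y',y_n)$. We take $j$ large, mostly omit it from the notation, and
let $o(1)$ refer to $j\to\infty$. By Lemma \ref{comp}(b) we may assume that
$U_j\to V=(v,Q)$, where $V$ and its derivatives up to second order are bounded
by $C$ in $B_9\cap\R^n_+$. Let $E=S(0,5)$.

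\emph{Step 1: $\int_{B_7}|N'|\,d\sigma\to0$.}
Fix a small $\eta>0$. By (A4) and $\kappa\le A$, there is $\theta=\theta(\eta)$
such that the mean of $\kappa(x,\cdot)$ over $(\theta,1)$ with respect to
$dr/r$ is at most $2\eta$ for all $x$. Integrate over $x\in S(0,8)$. For some
$r=r_j\in(\theta,1)$, Fubini's theorem then gives
$$\int_{B_7}\Big(r^{-n}\int_{B(w,r)}|(w-x)\cdot N(w)|\,d\sigma(x)\Big)
d\sigma(w)\le C\eta.$$
In $B_9$ the sets $\partial G$ and $\{y_n=0\}$ are within $\eta\theta$ of each
other. So if $N'(w)\ne0$, there is a surface ball of radius $r/8$ centred
within $\eta\theta$ of $(w'+\frac r2N'(w)/|N'(w)|,0)$. On it
$|(w-x)\cdot N(w)|\ge r|N'(w)|/4-2\eta r$. The expression in parentheses is
therefore at least $c|N'(w)|-C\eta$, and the claim follows.

\emph{Step 2: most points are flat at all scales.} Put
$$\phi(x,r)=r^{-1}\sup_{y\in B(x,r)}|d_G(y)-(y_n-x_n)|.$$
For fixed $\ep\in(0,1)$ let $F=\{x\in E:\sup_{r\le1}\phi(x,r)>\ep\}$. We claim
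that $\sigma(F)\to0$. By Step 1 and the weak type maximal inequality, there
are $\eta_j\to0$ such that all $x\in E$ outside a set of measure $o(1)$ satisfy
$$\int_{B(x,r)}|N'|\,d\sigma\le\eta_jr^{n-1}\qquad\mbox{for all }r\le1.$$
Suppose that such a point $x_j$ lies in $F$ for infinitely many $j$. Let $r_j$
be the supremum of the $r\le1$ with $\phi(x_j,r)>\ep$. Then $r_j\to0$ and
$\phi(x_j,r_j)=\ep$. A limit of $G_j^{x_j,r_j}$ is admissible with $R=\infty$
and invariant under horizontal translations, so it is $\{\pm y_n>0\}$. For
these sets $\phi(0,1)$ is $0$ or $2$, a contradiction.

\emph{Step 3: a Lipschitz subdomain.}
We shall choose a large $K$, then a small $\mu$, and then an arbitrarily small
$\ep\le\mu/100$. For $x\in E$ let
$$\rho(x)=\inf\{\rho\in(0,1]:\ \phi(x,r)\le\ep\mbox{ and }a(x,r)\le K
\mbox{ for all }r\in[\rho,1]\}.$$
This function is lower semicontinuous. If $K$ is large, the convergence of
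$G_j$ and $U_j$ gives $\sup_E\rho\to0$. For $x,\tilde x\in E$ we have
\begin{equation}\label{two}
|x_n-\tilde x_n|\le2\ep\,(\rho(x)+|x'-\tilde x'|).
\end{equation}
If $|x-\tilde x|\le1$, this follows from $\phi(x,r)\le\ep$ with
$r=\max(\rho(x),|x-\tilde x|)$. Otherwise it follows from $G_j\to\R^n_+$.
For $z\in\R^{n-1}$, $|z|\le3$, put
$$h(z)=\min_{x\in E}\big(\rho(x)+|z-x'|\big),\qquad
\psi(z)=\min_{x\in E}\big(x_n+\mu\rho(x)+\mu|z-x'|\big).$$
These functions have Lipschitz constants $1$ and $\mu$. The vertical line over
$z$ meets $E$, so both tend to $0$ uniformly. Let $x(z)$ be a minimizer for
$h(z)$. By (\ref{two}), every $\tilde x\in E$ satisfies
$\tilde x_n\ge x(z)_n-4\ep(\rho(\tilde x)+|z-\tilde x'|)$. Therefore
\begin{equation}\label{height}
\mu h(z)/2\le\psi(z)-x(z)_n\le\mu h(z).
\end{equation}
The domain $W=\{(z,s):|z|<3,\ \psi(z)<s<1/4\}$ has Lipschitz character
independent of $j,K,\mu,\ep$.

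Let $y=(z,\psi(z)+t)\in\overline W$ with $r=2h(z)+t>0$. Then $|y-x(z)|\le r$
and $\rho(x(z))\le r\le1/2$. Hence
$$d_G(y)\ge\mu h(z)/2+t-\ep r\ge\mu r/8.$$
So $y\in G$, and (\ref{int}) gives $r^{-1}|u(y)|+e(y)\le C\mu^{-n/2}K$. It
follows that $u$ is Lipschitz on $\overline W$, uniformly in $j$, and that
$u(z,\psi(z))=0$ where $h(z)=0$. Together with (\ref{two}) this gives
\begin{equation}\label{contact}
\nabla_z[u(z,\psi(z))]=0,\qquad|\nabla\psi|\le2\ep
\qquad\mbox{a.e. on }\{h=0\}.
\end{equation}

If $h(z)>0$, rescale $B(x(z),4h(z))$ to $B_1$ and divide the solution by $K$.
Then $a(0,1)\le1$ and $\phi(0,1)\le\ep$. By (\ref{height}) the point
$(z,\psi(z))$ goes into the set $\{|y|\le1/2,\ \mu/8\le y_n\le\mu/4\}$. On this
set a null solution for $\R^n_+$ with $a(0,1)\le1$ satisfies
$|\nabla'u|\le C\mu$ and $|\partial_nu|\le C$. By Lemmas \ref{geo} and
\ref{comp}(b), the same bounds with $2C$ hold for our rescaled solution if
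$\ep\le\ep_0(\mu)$. Thus
\begin{equation}\label{free}
|\nabla_z[u(z,\psi(z))]|\le C\mu K\qquad\mbox{a.e. on }\{h>0\},
\end{equation}
with $C$ independent of $K,\mu,\ep$.

\emph{Step 4: the measure $M$ of $\{|z|<3:h(z)>0\}$ is small.}
Let $\tilde V=(\tilde v,\tilde Q)$ be $V$ translated downwards by
$\sup|\psi|$, so that it solves (\ref{sys}) in $W$. Then
$|\nabla_z[\tilde v(z,\psi(z))]|\le C|\nabla\psi|+o(1)$. The difference
$u-\tilde v$ is uniformly Lipschitz, and $U-\tilde V\to0$ smoothly away from
$\{y_n=0\}$. So $u-\tilde v\to0$ uniformly on $\overline W$, and the top and
the side of $W$ contribute $o(1)$ to its norm in $W^{1,2}(\partial W)$. By
(\ref{reg}) with $y_0=(0,1/8)$, (\ref{contact}) and (\ref{free}),
\begin{equation}\label{upper}
\|e^*_{U-\tilde V}\|^2_{L^2(\partial W)}\le C\mu^2K^2M+C\ep^2+o(1).
\end{equation}

For a lower bound let $h(z)>0$. Discarding a set of measure $o(1)$, assume that
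$z$ is not in the projection of $F$ and that $|z|<3-3\sup\rho$. Take $x\in E$
with $x'=z$. Then $\rho=\rho(x)>0$, and since $x\notin F$ we have
$a(x,\rho)=K\ge a(x,2\rho)$. By Lemma \ref{comp}(a) there is
$y\in G\cap B(x,\rho)$ with
$$\delta(y)\ge c_0\rho,\qquad e(y)\ge c_0K,$$
where $c_0\in(0,1)$ is independent of $K,\mu,\ep$. We have
$y_n\ge x_n+(c_0-\ep)\rho$, while $\psi\le x_n+3\mu\rho$ within distance
$2\rho$ of $z$. Also $\psi(z)\ge x_n-2\ep\rho$ by (\ref{two}). If
$\mu\le c_0/8$, it follows that $B(y,c_0\rho/2)\subset W$ and
$|y-(z,\psi(z))|\le2\rho$. Take the aperture $5/c_0$ in (\ref{reg}), and take
$K$ so large that $c_0K\ge2\sup_{B_9}e_V$. Then
$e^*_{U-\tilde V}(z,\psi(z))\ge c_0K/2$, and (\ref{upper}) gives
$$K^2M\le C\mu^2K^2M+C\ep^2+o(1).$$
Fix $\mu$ with $C\mu^2\le1/2$. We obtain $\limsup M\le C\ep^2$.

\emph{Step 5: conclusion.}
Let $x\in S(0,1)$ and $b_1(x)>K$, so that $\rho(x)>0$. Then $h(x')>0$.
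Otherwise some $\tilde x\in E$ would have $\tilde x'=x'$ and
$\rho(\tilde x)=0$, and (\ref{two}) would give $\tilde x=x$. Cover
$\{|z|\le1:h(z)>0\}$ by discs with centres $z_i$ and radii $h(z_i)$ whose
fifths are disjoint. These discs lie in $\{h>0\}$. By (\ref{two}), the points
of $E$ above the $i$th disc lie in $B(x(z_i),3h(z_i))$. Hence
$$\sigma\{x\in S(0,1):b_1(x)>K\}\le C\sum_ih(z_i)^{n-1}\le CM.$$
Since $K$ does not depend on $\ep$, the lemma holds with $K_0=K$.
\end{proof}

Almost every boundary point has a tangent plane. This allows us to pass from a
flat limit to an arbitrary one.

\begin{lemma}\label{stab}
There is a constant $K_1$ with the following property. Let $G_j\to G$ and
$U_j\to U$ as in Lemma \ref{comp}(b), with $r=4$. Then for all $K\ge1$,
$$\limsup_j\sigma_j\{x\in\overline{B_1}:b_1^{U_j}(x)>K_1K\}
\le C\sigma\{x\in\overline{B_1}:b_1^U(x)>K\}.$$
\end{lemma}

\begin{proof}
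Fix $\eta>0$. By Lemma \ref{flat} there is an open set $\cO\subset\cA$,
containing the half-spaces, on which
$\sigma\{x\in S(0,1):b_1(x)>K_0a(0,10)\}\le\eta$ for all null solutions in
$B_{10}$. By De Giorgi's blow-up theorem \cite[Section 5.7]{EG} and Lemma
\ref{geo}, for almost every $x\in\partial G$ we have $G^{x,r}\in\cO$ for all
small $r$.

Let $E=\{x\in S(0,1):b_1^U(x)\le K\}$. Vitali's theorem gives finitely many
disjoint balls $B(x_i,r_i)$ with $x_i\in E$, $r_i\le1/10$ and
$G^{x_i,r_i}\in\cO$, and radii $r_i'<r_i$, such that the compact set
$Y=\overline{B_1}\setminus\bigcup B(x_i,r_i')$ satisfies
$\sigma(Y\cap E)\le\eta$. Note that $\sum r_i^{n-1}\le C$.

Choose $x_i^j\in\partial G_j$ tending to $x_i$. For large $j$ we have
$G_j^{x_i^j,r_i}\in\cO$, $B(x_i,r_i')\subset B(x_i^j,r_i)$, and
$a^{U_j}(x_i^j,r)\le2K$ for $r_i\le r\le1$. So on
$\partial G_j\cap B(x_i^j,r_i)$ we have $b_{r_i}^{U_j}\le2K_0K$ outside a set
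of measure $\eta r_i^{n-1}$. At all points of this ball, $a^{U_j}(x,r)\le CK$
for $r_i\le r\le1$, by comparison with $B(x_i^j,2r)$ or $B_4$. For a suitable
$K_1$ the upper limit in the lemma is therefore at most
$C\eta+\limsup\sigma_j(Y)\le C\eta+C\sigma(Y)$. Let $\eta\to0$.
\end{proof}

We say that $G\in\cA$ has property $(R_q)$, with constant $C$, if all null
solutions in $B_4$ satisfy
$$\int_{S(0,1)}b_1^q\,d\sigma\le C\,a(0,4)^q.$$

\begin{lemma}\label{iter}
Let $\cF\subset\cA$ be closed and $1\le q<q_1<\infty$. Suppose that the cones
in $\cF$ have $(R_{q_1})$ with a common constant. Then there is an open set
$\cO'\supset\cF$ such that $(R_q)$ holds, with a common constant, for all
$G\in\cA$ satisfying $G^{x,r}\in\cO'$ for $x\in S(0,2)$ and $0<r\le1$.
\end{lemma}

\begin{proof}
By Lemma \ref{stab} and Chebyshev's inequality there is $C_1$ such that, for
each $K\ge K_1$, the estimate
\begin{equation}\label{one}
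\sigma\{x\in S(0,1):b_1(x)>Ka(0,4)\}\le C_1K^{-q_1}
\end{equation}
holds on some open set $\cO=\cO(K)$ containing the cones of $\cF$. We fix $K$
below, and take $\cO'$ and $m_0$ from Lemma \ref{count}.

Use dyadic cubes on $\partial G$ \cite{Ch}. These are nested partitions, up to
null sets, into sets $I$ of size $\ell(I)=2^{-i}\le1$, with
$\diam I\le\ell(I)$ and $\sigma(I)\ge c\ell(I)^{n-1}$. Put
$a(I)=\sup_{x\in I}a(x,4\ell(I))$. Let $I_0$ be one of the boundedly many cubes
of size $1/2$ that meet $S(0,1)$. Then $a(I_0)\le Ca(0,4)$.

The \emph{successors} of $I$ are the maximal cubes $J\subset I$ with
$a(J)>8^{n/2}Ka(I)$. By maximality $a(J)\le4^nKa(I)$. Also
$8\ell(J)<\ell(I)$, so for $x\in J$
$$b_{\ell(I)}(x)\ge a(x,5\ell(J))\ge(4/5)^{n/2}a(J)>Ka(I).$$
Call $I$ \emph{good} if $G^{x,\ell(I)}\in\cO$ for some $x\in I$. By
(\ref{one}), the successors of a good cube have total measure at most
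$\eta\sigma(I)$, where $\eta=CK^{-q_1}$ with $C$ independent of $K$. Fix $K$ so
that $\eta(4^nK)^q\le1/2$.

Form generations of successors, starting from $I_0$. Give a cube $J$ the weight
$\eta^{-l}\sigma(J)$, where $l$ is the number of good cubes that precede it in
its chain. The total weight of a generation does not increase. By Lemma
\ref{count}, applied at a point of $J$, a chain contains at most $m_0$ cubes
that are not good. So the $i$th generation has measure at most
$\eta^{i-m_0}\sigma(I_0)$. On the rest of $I_0$ we have
$b_1\le C(4^nK)^ia(0,4)$. Summation over $i$ gives $(R_q)$.
\end{proof}

\begin{theorem}\label{Lq}
Let $1\le q<q_D$. There is $r_0>0$ such that, for $x\in\partial D$ and
$r\le r_0$, null solutions for $D$ in $B(x,4r)$ satisfy
$$\int_{S(x,r)}b_r^q\,d\sigma\le Cr^{n-1}a(x,4r)^q.$$
\end{theorem}

\begin{proof}
Let $\cT_k$ be the closed set of members of $\cT$ that are invariant under
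translations along some subspace of codimension $k$. We show by induction on
$k$ that, for each $q<q_D$, the cones in $\cT_k$ have $(R_q)$ with a common
constant. The theorem then follows from Lemma \ref{iter} with
$\cF=\cT_n=\cT$, applied to $D^{x,r}$.

The case $k=1$ is that of half-spaces. Let $k\ge2$, and take $\cO'$ from Lemma
\ref{iter} with $\cF=\cT_{k-1}$ and some $q_1\in(q,q_D)$. Let $\cK\in\cT_k$ be
a cone invariant along a subspace $L$ of codimension $k$. There is
$c\in(0,1/4)$, independent of $\cK$ and $L$, such that
\begin{equation}\label{split}
\cK^{x,r}\in\cO'\qquad\mbox{if }x\in\partial\cK,\quad0<r\le2c\dist(x,L).
\end{equation}
If not, take counterexamples with $x_j\perp L_j$ and $r_j/|x_j|\to0$. The
characteristic function of $\cK_j^{x_j,r_j}\in\cT$ is constant along $L_j$ and
along the vector field $(x_j+r_jy)/|x_j|$. A limit of these sets is thus
invariant along $\lim L_j$ and along $\lim x_j/|x_j|$. It lies in
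$\cT_{k-1}\subset\cO'$, a contradiction.

Since $k(\cK)\le k$, (\ref{pD}) gives $\Lambda(\cK)\ge1-(k-1)/q_D$. Choose
$\beta$ with
$$1-(k-1)/q<\beta<1-(k-1)/q_D,$$
and let $a(0,4)=1$. We iterate Lemma \ref{semi}(a), using a finite cover of the
cones in $\cT_k$. This gives $a(z,\rho)\le C\rho^{\beta-1}$ for
$z\in L\cap\overline{B_1}$ and $\rho\le1$, uniformly in $\cK$.

Let $x\in S(0,1)$ and $s=\dist(x,L)>0$. Comparing with balls centred at the
projection of $x$ on $L$, we get $a(\tilde x,r)\le Cs^{\beta-1}$ for
$\tilde x\in S(x,cs)$ and $cs\le r\le1$. By (\ref{split}) and Lemma \ref{iter},
$\cK^{x,cs}$ has $(R_q)$. Hence
$$\int_{S(x,cs)}b_1^q\,d\sigma\le Cs^{n-1-q(1-\beta)}.$$
The part of $S(0,1)$ where $2^{-i-1}<s\le2^{-i}$ is covered by $C2^{i(n-k)}$
such balls, and $\sigma(L)=0$. Therefore
$$\int_{S(0,1)}b_1^q\,d\sigma\le C\sum_{i\ge0}2^{-i(k-1-q(1-\beta))}\le C.$$
This completes the induction.
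\end{proof}

\section{Estimates for a regularized Green's function}

Fix a ball $B^*\Subset D$. Let $\cH=H^1_0(D)^n\times L^2(D)$, where for
$\tau=0$ we also require the pressure to have mean zero on $B^*$. Elements of
$\cH$ are extended by zero outside $D$. For $U=(u,P)$ and $V=(v,Q)$ consider
the symmetric form
$$\cB(U,V)=\int_D\big(\nabla u:\nabla v-P\dv v-Q\dv u-\tau PQ\big).$$
It defines an isomorphism of $\cH$ onto its dual. For $\tau>0$ this follows by
testing with $(u,-P)$. For $\tau=0$ it follows from the fact that, on a bounded
John domain, the divergence maps $H^1_0(D)^n$ onto the $L^2$ functions of mean
zero \cite{ADM}. When $\tau=0$, constant pressures are $\cB$-orthogonal to
$\cH$.

In particular, each compatible $f\in C^\infty(\R^n)^n$ has a \emph{variational
solution} $U\in(f,0)+\cH$ of (\ref{sys}), and
\begin{equation}\label{energy}
\|e_U\|_{L^2(D)}\le C\|\nabla f\|_{L^2(D)}.
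\end{equation}

Take a radial $\zeta\in C_c^\infty(B_{1/2})$ with $\int\zeta=1$ and
$\int|w|^2\zeta=0$. Fix $y\in D$ and a unit vector $\xi$. Put $d=\delta(y)$,
and let $\hat y\in\partial D$ be a nearest point to $y$. The function
$\zeta_y=d^{-n}\zeta((\cdot-y)/d)$ reproduces the value at $y$ of any function
biharmonic in $B(y,d)$. Our Green's function is the pair $\Phi=(g,\Pi)\in\cH$
with
$$\cB(\Phi,V)=\int\zeta_y\,\xi\cdot v\qquad\mbox{for all }V\in\cH.$$

Let $1<q<q_D$. Take $r_0<\dist(B^*,\partial D)$ so that Theorems \ref{decay}
and \ref{Lq} hold, and put $c_1=\min(1/8,r_0/\diam D)$. Define
$$\Theta=b^\Phi_{c_1d},\qquad E_0=S(\hat y,8d),\qquad
E_i=S(\hat y,2^{i+3}d)\setminus S(\hat y,2^{i+2}d)\quad(i\ge1).$$

\begin{lemma}\label{green}
For all $i\ge0$, $\ \|\Theta\|_{L^q(E_i)}\le C2^{-i\alpha}(2^id)^{-(n-1)/q'}$.
\end{lemma}

\begin{proof}
Sobolev's inequality gives $\|e_\Phi\|_{L^2(D)}\le Cd^{1-n/2}$. We claim that
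\begin{equation}\label{tail}
\|e_\Phi\|_{L^2(D\setminus B(\hat y,r))}\le Cr^{1-n/2}(d/r)^\alpha,
\qquad r\ge2d.
\end{equation}
As $D$ is bounded, it is enough to treat $2d\le r\le r_0$. Let $(F,h)$ have
$L^2$ norm $1$ and vanish in $B(\hat y,r)$. Let $V\in\cH$ solve
$\cB(V,U)=\int(F:\nabla u+hP)$ for all $U\in\cH$. Then $V$ satisfies
(\ref{sys}) away from $\overline{B^*}$ and the support of $(F,h)$, so it is a
null solution in $B(\hat y,r)$. By (\ref{int}) and Theorem \ref{decay},
$$\Big|\int(F:\nabla g+h\Pi)\Big|=|\xi\cdot v(y)|
\le Cd\,a^V(\hat y,2d)\le Cd\,(d/r)^{\alpha-1}r^{-n/2}.$$
This proves (\ref{tail}).

If $E_i$ is nonempty, then $r=c_12^id\le r_0$. Cover $E_i$ by boundedly many
balls $S(x,r)$ with $x\in E_i$. In $B(x,4r)$ the pair $\Phi$ is a null
solution, and the bounds above give $a^\Phi(x,4r)\le C2^{-i\alpha}r^{1-n}$. Now
apply Theorem \ref{Lq}.
\end{proof}

\section{The $L^p$ Dirichlet problem}

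We can now state the main result.

\begin{theorem}\label{main}
Let $D\subset\R^n$, $n\ge3$, be a bounded admissible domain, let $\nu\le1/2$,
and define $p_D$ by (\ref{pD}). Then $1\le p_D<2$, and the following hold.
\begin{itemize}
\item[(i)] For $p_D<p\le\infty$ the $L^p$ Dirichlet problem for (\ref{sys}) is
uniquely solvable.
\item[(ii)] If $f\in C(\partial D)$ is compatible, then $u\in C(\overline D)$
and $\|u\|_{C(\overline D)}\le C\|f\|_{C(\partial D)}$.
\item[(iii)] For $1<p\le p_D$ the $L^p$ Dirichlet problem is not uniquely
solvable. More precisely, no estimate (\ref{est}) holds for the variational
solutions with smooth data.
\end{itemize}
\end{theorem}

The proof rests on three lemmas. The cut-offs $\chi_t$ are those from the
proof of Lemma \ref{comp}.

\begin{lemma}\label{point}
Let $p_D<s<\infty$. The variational solution with smooth compatible data $f$
satisfies, with $d=\delta(y)$,
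\begin{equation}\label{pw}
|u(y)|\le C\sum_{i\ge0}2^{-i\alpha}
\Big((2^id)^{1-n}\int_{S(\hat y,2^{i+3}d)}|f|^s\,d\sigma\Big)^{1/s}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\cB(\Phi,U)=0$ and $U-(\chi_tf,0)\in\cH$. So
$\xi\cdot u(y)=-\cB(\Phi,(\chi_tf,0))$ for small $t$. If $\delta(w)<2t$, then
$\sigma(B(w,3t))\ge ct^{n-1}$. By Fubini's theorem,
$$|\xi\cdot u(y)|\le Ct^{-n}\int_{\partial D}(|f(x)|+C_ft)
\int_{B(x,3t)}e_\Phi\,dw\,d\sigma(x)
\le C\int_{\partial D}(|f|+C_ft)\,\Theta\,d\sigma.$$
Let $t\to0$, and use H\"older's inequality and Lemma \ref{green} with $q=s'$.
\end{proof}

\begin{lemma}\label{uniq}
Let $p_D<p<\infty$. If $U$ solves (\ref{sys}) in $D$, $u^*\in L^p(\partial D)$,
and $u$ has nontangential limit $0$ a.e., then $u=0$.
\end{lemma}

\begin{proof}
Let $\ep(t)$ be the $L^p$ norm of
$x\mapsto\sup\{|u(w)|:w\in\Gamma(x),\ \delta(w)\le4t\}$. It is bounded, and it
tends to $0$ with $t$ by dominated convergence. Put
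$D_t=\{w\in D:t\le\delta(w)\le2t\}$. Each $w$ lies in $\Gamma(x)$ for all $x$
in a surface ball of radius $\delta(w)$. So Fubini's theorem and interior
estimates give
$$\|u\|_{L^p(D_t)}+t\|\nabla u\|_{L^p(D_t)}\le Ct^{1/p}\ep(t).$$
Apply (\ref{path}) with $s=1$ at the points of $D_t$. The endpoints of the
paths lie in a fixed compact subset of $D$, and $\delta(w)\ge t/(4A)$ in the
integral. Splitting the integral into the layers $D_{2^it}$ and using Young's
inequality, we get
$$t\|P\|_{L^p(D_t)}\le C_Ut^{1+1/p}
+Ct^{1/p}\sum_{2^i\ge1/(8A)}2^{-i(1-1/p)}\ep(2^it)=o(t^{1/p}).$$

Take $q=p'$ in Lemma \ref{green}, so that $\Theta\in L^q(\partial D)$. For
small $t$, (\ref{int}) gives $t^{-1}|g(w)|+e_\Phi(w)\le C\Theta(x)$ whenever
$w\in D_t$, $x\in\partial D$ and $|w-x|\le3t$. Hence
$\|t^{-1}|g|+e_\Phi\|_{L^q(D_t)}=O(t^{1/q})$. Finally,
$$\xi\cdot u(y)=\cB(\Phi,(1-\chi_t)U)-\cB((1-\chi_t)\Phi,U),$$
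because the second term is zero. All terms without $\nabla\chi_t$ cancel, so
$$|\xi\cdot u(y)|\le Ct^{-1}\int_{D_t}(e_\Phi|u|+|g|e_U)=o(1).$$
Since $y$ and $\xi$ are arbitrary, $u=0$.
\end{proof}

\begin{lemma}\label{sharp}
If $1<p<\infty$ and (\ref{est}) holds for all variational solutions with smooth
compatible data, then $p>p_D$.
\end{lemma}

\begin{proof}
Suppose $1<p\le p_D$. Let $\cK=\lim D_j$, $D_j=D^{x_j,r_j}$, be a model cone
that attains the maximum in (\ref{pD}). Let $L$ be its edge. Then
$k=k(\cK)\ge2$, $\Lambda=\Lambda(\cK)<1$ and
\begin{equation}\label{bad}
k-1-p'(1-\Lambda)\le0.
\end{equation}
Let $V=(v,Q)$ be the solution from Lemma \ref{semi}(b), and consider the
distribution $T=-\Delta v+\nabla Q$ on $\R^n$. It is not zero. Otherwise $V$
would solve (\ref{sys}) in $\R^n$, and so would be real analytic, while
vanishing on an open set. We claim that
\begin{equation}\label{trac}
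|\langle T,f\rangle|\le C\|f\|_{L^p(\partial\cK)},\qquad
f\in C_c^\infty(B_1)^n.
\end{equation}

Fix $f_0\in C_c^\infty(B_1)^n$ with flux
$\int_{\partial\cK}f_0\cdot N\,d\sigma=1$. The flux of $f$ is at most
$C\|f\|_{L^p(\partial\cK)}$ in modulus. Subtracting a multiple of $f_0$, we may
therefore assume that it is zero. By Lemma \ref{geo} there are $c_j\to0$ such
that $f_j=f-c_jf_0$ has zero flux through $\partial D_j$. Moreover
$M_j=\|f_j\|_{L^p(\partial D_j)}$ satisfies
$\limsup M_j\le C\|f\|_{L^p(\partial\cK)}$. Let $U_j=(u_j,P_j)$ be the
variational solution in $D_j$ with data $f_j$, obtained by rescaling from $D$.

In $D$, estimate (\ref{est}) gives
$|u|\le C\delta^{-(n-1)/p}\|u\|_{L^p(\partial D)}$. Interior estimates,
(\ref{path}) and the normalization of the pressure give the same bound for
$\delta\,e_U$. These bounds and (\ref{energy}) are invariant under dilations.
Thus
$$|u_j|+\delta\,e_{U_j}\le CM_j\delta^{-(n-1)/p}\quad\mbox{in }D_j,\qquad
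\|e_{U_j}\|_{L^2(D_j)}\le C\|\nabla f_j\|_{L^2}.$$
In balls disjoint from $B_1$, $U_j$ is a null solution. Since
$1+(n-1)/p\le n$, Lemma \ref{comp}(c) and Poincar\'e's inequality give
$$\big\||u_j|+e_{U_j}\big\|_{L^2(D_j\cap B_4\setminus B_2)}\le CM_j.$$

Extend $(u_j-f_j,P_j)$ by zero. A subsequence converges weakly in
$H^1_{loc}\times L^2$ to a pair $(u-f,P)$ that vanishes outside $\cK$, and
$U=(u,P)$ solves (\ref{sys}) in $\cK$. Take $\varphi\in C_c^\infty(B_4)$ equal
to $1$ on $B_2$. Both $\varphi u-f$ and $\varphi v$ lie in $H^1_0(\cK)^n$. With
the form $\cB$ taken over $\cK$, we get
$$\langle T,f\rangle=\cB(V,(f,0))=\cB(V,\varphi U)-\cB(\varphi V,U).$$
Only terms with $\nabla\varphi$ remain on the right, and they are bounded by
$C\limsup M_j$. This proves (\ref{trac}).

By (\ref{trac}) and homogeneity, $T=F\sigma$ with
$F\in L^{p'}_{loc}(\partial\cK)$. The function $F$ is invariant along $L$, and
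$|F|$ is homogeneous of degree $\Lambda-1$. Let $J(s)$ be the integral of
$|F|^{p'}$ over the points of $\partial\cK$ within distance $s$ of $L$ whose
projection on $L$ lies in $B_1$. Then
$$J(s)=s^{k-1-p'(1-\Lambda)}J(1).$$
Since $\sigma(L)=0$, we have $J(s)\to0$ as $s\to0$. By (\ref{bad}), $J(1)=0$.
Hence $T=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $p_D<2$ was proved in Section 3. Let $p_D<s<p\le\infty$. Smooth
compatible fields are dense among the compatible fields in $L^s(\partial D)$,
since a small flux can be removed by subtracting a small multiple of the field
$w\mapsto w$. By Lemma \ref{point} and interior estimates, each compatible
$f\in L^s(\partial D)$ therefore determines a solution of (\ref{sys}) that
depends linearly on $f$ and satisfies (\ref{pw}). Hence
$$u^*\le C\big({\mathcal M}|f|^s\big)^{1/s},$$
where ${\mathcal M}$ is the Hardy--Littlewood maximal operator on $\partial D$.
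This gives (\ref{est}). Also (\ref{pw}) gives $\sup_D|u|\le C\|f\|_\infty$.

Constant fields are compatible and are their own solutions, so (\ref{pw})
applies to $u-f(x)$ and $f-f(x)$. Dominated convergence in the series shows
that $u(y)\to f(x)$ within $\Gamma(x)$ at every $L^s$ Lebesgue point $x$ of
$f$. If $f$ is continuous, it shows that $u(y)\to f(x)$ as $y\to x$ in $D$, for
every $x\in\partial D$. Uniqueness is Lemma \ref{uniq}. This proves (i) and
(ii).

By (ii), a variational solution with smooth data is continuous in
$\overline D$, so it solves the $L^p$ problem for every $p$. Unique solvability
would thus imply (\ref{est}) for these solutions, and (iii) follows from Lemma
\ref{sharp}.
\end{proof}

\noindent\emph{Remarks.} 1. For a domain that is smooth apart from one conical
point, the model cones are the half-spaces and the cone $\cK$ at that point.
Hence $p_D=(n-1)/(n-2+\Lambda(\cK))$. The explicit lower bound for
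$\Lambda(\cK)$ in \cite[Theorem 2.1]{DM} recovers the range obtained there.

2. The bound $p_D<2$ is optimal already for polyhedra. At an edge with
dihedral angle $\vartheta\in(\pi,2\pi)$, a harmonic field parallel to the edge
gives the eigenvalue $\pi/\vartheta$. Thus $p_D\ge\vartheta/\pi$.

3. For the Stokes system, (A3) cannot be dropped even for semialgebraic
domains. In the cusp $\{|y'|<y_n^2,\ 0<y_n<1\}$, bounded data can carry a flux
of order $t^{2n-3}$ through the part of the boundary where $y_n<t$. This flux
must cross a section of area of order $t^{2n-2}$. So $\sup|u|\ge c/t$, and
(ii) fails.

\end{document}
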